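\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\Gfin}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\SSp}{\mathrm{SS}^{+}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}

\title{Finite selection games on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological games, selective separability, fan tightness,
  Menger game, product spaces}

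\subjclass[2020]{Primary 91A44; Secondary 54B10, 54D20, 54D65}

\begin{document}

\begin{abstract}
We prove that strategic selective separability is preserved by finite
and countable products. This settles for arbitrary spaces a problem
that Barman and Dow solved for countable ones. The proof rests on a
version of Alexander's subbase theorem for winning strategies, which
also yields product theorems for fan tightness and for a game version
of the countable chain condition.
\end{abstract}

\maketitle

\section*{Introduction}

Games in which one player offers a large set and the other keeps a
finite part of it were first studied for open covers (see Telg\'arsky
\cite{topsoe}), and were carried over to dense sets by Scheepers
\cite{sch6}. In each inning of Scheepers's game, ONE offers a dense
subset of a space $X$ and TWO keeps finitely many of its points. TWO
wins if the points kept in the course of $\omega$ innings form a dense
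set. Following Barman and Dow \cite{bd1}, we call $X$
\emph{strategically selectively separable}, or $\SSp$, if TWO has a
winning strategy. Spaces of countable $\pi$-weight are $\SSp$, and so
is $C_p([0,1])$. If TWO can win whenever all of ONE's moves are
announced in advance, then $X$ is \emph{selectively separable}.

Much of the work on these properties concerns products. Consistent
examples of selectively separable spaces whose product is not
selectively separable appear in \cite{bab,bd1,gs}. For the strategic
property the problem reads:
\begin{quote}
Is the product of two $\SSp$ spaces $\SSp$? Is it at least selectively
separable?
\end{quote}
Barman and Dow \cite{bd2} gave an affirmative answer for
\emph{countable} spaces. They also showed that on a countable $\SSp$
space TWO has a winning Markov strategy, that is, one that looks only
at ONE's last move and at the number of the inning. Although $\SSp$
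spaces are separable, the general case does not reduce to the
countable one by passing to dense subspaces: A dense subset of
$X\times Y$ may miss the product of the countable dense sets that were
chosen. To our knowledge the general case has remained open, and it
was not known whether the dense subsets of such a product must be
separable.

The closest general results are due to Dias and Scheepers \cite{ds},
who work with dominating sets in arbitrary binary relations. They
proved that winning strategies for TWO pass to products when TWO keeps
a \emph{single} element in each inning \cite[Proposition 4.5]{ds}. For
finite selections their product theorem \cite[Proposition 5.3]{ds}
assumes a partial order that behaves like inclusion between open sets.
This covers the Menger game and, through it, fan tightness in spaces
of the form $C_p(X)$. It does not cover games in which TWO selects
points of an arbitrary space.

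We show that no additional hypothesis is needed when TWO wins on both
factors (Theorem \ref{thm.finite}). With the notation of Example
\ref{ex.systems}, the consequences include the following, all in ZFC
and without separation axioms:
\begin{itemize}
\item[$\cdot$]
Countable products of $\SSp$ spaces are $\SSp$.
\item[$\cdot$]
The existence of a winning strategy for TWO in the fan tightness game
$\Gfin(\Omega_x,\Omega_x)$ is preserved by $\Sigma$-products.
\item[$\cdot$]
The existence of a winning strategy for TWO in
$\Gfin(\mathcal{D},\mathcal{D})$ is preserved by arbitrary products.
\end{itemize}
All three come from one fact: A winning strategy that selects finitely
many points can be turned into a winning strategy that selects
finitely many finite sets. For open covers, this says that TWO wins
the Menger game as soon as TWO wins it against covers taken from a
subbase.

Sections 1 and 2 fix the terminology. In Section 3 we pass from points
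to finite sets. Finite products are treated in Section 4 and infinite
products in Section 5. In Section 6 we prove the subbase theorem and
characterize $\SSp$ spaces by means of the Menger game. Section 7
discusses the limits of these results.

\section{Notational conventions}

All spaces are nonempty, and separation axioms are assumed only where
they are mentioned. The topology of a space $X$ is denoted by $\tau$,
and $\tau_x$ is the set of open neighborhoods of a point $x\in X$.

We write $[S]^{<\aleph_0}$ for the set of finite subsets of $S$. The
power set $\mathcal{P}(S)$ is identified with the Cantor cube $2^S$,
and is thus a compact Hausdorff space. For finite $F\subseteq S$, the
sets $\{T\subseteq S:F\subseteq T\}$ and
$\{T\subseteq S:F\cap T=\emptyset\}$ are clopen. If $Z$ is a set of
functions, then $Z\res J=\{s\res J:s\in Z\}$.

\begin{defin}
Let $\mathcal{A}\neq\emptyset$ and $\mathcal{B}$ be families of sets.
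The game $\Gfin(\mathcal{A},\mathcal{B})$ has one inning for each
$n\in\omega$, in which ONE plays some $A_n\in\mathcal{A}$ and TWO
answers with a finite $F_n\subseteq A_n$. The winner is TWO if
$\bigcup_{n\in\omega}F_n\in\mathcal{B}$, and ONE if not.
\end{defin}

We regard a strategy for TWO as a function $\sigma$ that assigns a
finite set $\sigma(A_0,\dots,A_n)\subseteq A_n$ to each nonempty
finite sequence of elements of $\mathcal{A}$.

\section{Systems of sets}

In each of the games that concern us, a set is large when it meets
every member of a given family.

\begin{defin}
A \emph{system} on a set $S$ is a nonempty family $\cU$ of nonempty
subsets of $S$. For such a family, let
\[
\cU^\#=\{D\subseteq S:\forall U\in\cU\;(D\cap U\neq\emptyset)\}.
\]
A pair $(\cU,\cV)$ of systems on $S$ is \emph{favorable} if TWO has a
winning strategy in $\Gfin(\cU^\#,\cV^\#)$.
\end{defin}

This is the setting of \cite{ds} in different notation. A relation
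$(A,B,R)$ in the sense of that paper determines the system
$\cU=\{\{b\in B:aRb\}:a\in A\}$ on $B$, and its dominating sets are
the elements of $\cU^\#$.

\begin{example}
\label{ex.systems}
Let $X$ be a space, $x\in X$ and $\tau^*=\tau\setminus\{\emptyset\}$.
We shall use the following systems.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$S$ & $\cU$ & $\cU^\#$\\
\hline\hline
$X$ & $\tau^*$ &
$\mathfrak{D}_X=\{D\subseteq X:\overline{D}=X\}$\\
\hline
$X$ & $\tau_x$ &
$\Omega_x=\{A\subseteq X:x\in\overline{A}\}$\\
\hline
$\tau^*$ & $\{\{W\in\tau^*:W\cap U\neq\emptyset\}:U\in\tau^*\}$ &
$\mathcal{D}_X=\{\cW\subseteq\tau^*:\overline{\bigcup\cW}=X\}$\\
\hline
$\tau$ & $\{\tau_y:y\in X\}$ &
$\mathcal{O}_X=\{\cW\subseteq\tau:\bigcup\cW=X\}$\\
\hline
\end{tabular}
\end{center}
\end{example}

Thus $X$ is $\SSp$ exactly when $(\tau^*,\tau^*)$ is favorable. We
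call $\Gfin(\Omega_x,\Omega_x)$ the \emph{fan tightness game} at $x$,
and $\Gfin(\mathcal{O}_X,\mathcal{O}_X)$ the \emph{Menger game} on
$X$.

\section{From points to finite sets}

We now replace the points of $S$ by its finite subsets. A finite set
will count as hitting $U$ only when it lies entirely inside $U$.

\begin{defin}
For a system $\cU$ on $S$, let $\cU_\fin$ be the system
$\{[U]^{<\aleph_0}:U\in\cU\}$ on $[S]^{<\aleph_0}$.
\end{defin}

So a family $\cZ$ of finite subsets of $S$ belongs to $(\cU_\fin)^\#$
if and only if every $U\in\cU$ includes an element of $\cZ$.

The next lemma handles one inning. As in Galvin's duality argument
\cite{galvin}, we consider TWO's answers to all possible moves at
once. Compactness also enters the countable case, through the
compactlike families of \cite{bd2}.

\begin{lemma}
\label{lem.compact}
Let $\cU$ be a system on $S$ and $\cZ\in(\cU_\fin)^\#$. Let $\varphi$
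assign a finite set $\varphi(D)\subseteq D$ to each $D\in\cU^\#$. Then
there are finite families $\cE\subseteq\cZ$ and $\cC\subseteq\cU^\#$
such that every $T\subseteq S$ satisfies at least one of the
following:
\begin{itemize}
\item[$(i)$] $F\subseteq T$ for some $F\in\cE$;
\item[$(ii)$] $\varphi(D)\cap T=\emptyset$ for some $D\in\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the clopen sets
\[
\{T\subseteq S:F\subseteq T\}\quad(F\in\cZ)
\qquad\text{and}\qquad
\{T\subseteq S:\varphi(D)\cap T=\emptyset\}\quad(D\in\cU^\#).
\]
By compactness, it is enough to show that they cover $\mathcal{P}(S)$.
Let $T\subseteq S$. If $T$ includes an element of $\cU$, then it
includes an element of $\cZ$. If it does not, then $D=S\setminus T$
belongs to $\cU^\#$, and $\varphi(D)\subseteq D$ is disjoint from $T$.
\end{proof}

The following proposition is the basis of everything else in the
paper. For single selections, the equivalence of $(a)$ and $(b)$ is
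contained in \cite[Proposition 7.2]{ds}, which extends
\cite[Theorem 5.1]{telg2}. From these results we take the device of
simulating a tree of plays of the original game; Lemma
\ref{lem.compact} is what makes the simulation possible for finite
selections. Condition $(c)$ is of the kind obtained by Gruenhage in
\cite[Theorem 3.9]{gruen76}.

\begin{prop}
\label{prop.fin}
For systems $\cU$ and $\cV$ on a set $S$, the following are
equivalent:
\begin{itemize}
\item[$(a)$]
$(\cU,\cV)$ is favorable;
\item[$(b)$]
$(\cU_\fin,\cV_\fin)$ is favorable;
\item[$(c)$]
TWO has a strategy in $\Gfin((\cU_\fin)^\#,(\cV_\fin)^\#)$ such that,
in every play $\cZ_0,\cE_0,\cZ_1,\cE_1,\dots$ in which it is followed,
each $V\in\cV$ includes an element of $\cE_n$ for all but finitely
many $n\in\omega$.
\end{itemize}
\end{prop}

\begin{proof}
A strategy as in $(c)$ is winning, so $(c)$ implies $(b)$. To obtain
$(a)$ from $(b)$, identify each point of $S$ with its singleton.

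Assume $(a)$, and let $\sigma$ be a winning strategy for TWO in
$\Gfin(\cU^\#,\cV^\#)$. While playing the game in $(c)$, TWO builds
finite sets $P_0\subseteq P_1\subseteq\cdots$ whose elements are
finite sequences of members of $\cU^\#$. The only element of $P_0$ is
the empty sequence.

Suppose that $P_n$ has been defined and that ONE plays $\cZ_n$. For
each $p\in P_n$, apply Lemma \ref{lem.compact} to $\cZ_n$ and to the
function $D\mapsto\sigma(p^\frown(D))$, obtaining finite families
$\cE_{n,p}\subseteq\cZ_n$ and $\cC_{n,p}\subseteq\cU^\#$. TWO answers
with the finite family
\[
\cE_n=\bigcup_{p\in P_n}\cE_{n,p}
\]
and puts
\[
P_{n+1}=P_n\cup\{p^\frown(D):p\in P_n\text{ and }D\in\cC_{n,p}\},
\]
which is again a finite set.

Suppose that this strategy does not satisfy $(c)$. Then there are a
play in which it is followed, a set $V\in\cV$ and innings
$n_0<n_1<\cdots$ such that $V$ includes no element of any $\cE_{n_k}$.
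We shall choose $D_0,D_1,\ldots\in\cU^\#$ so that, for every
$k\in\omega$,
\[
(D_j)_{j<k}\in P_{n_k}
\qquad\text{and}\qquad
\sigma(D_0,\dots,D_k)\cap V=\emptyset.
\]
The empty sequence lies in $P_{n_0}$. Suppose that $p=(D_j)_{j<k}$
lies in $P_{n_k}$. Since $\cE_{n_k,p}\subseteq\cE_{n_k}$, alternative
$(i)$ of Lemma \ref{lem.compact} fails for $T=V$. Alternative $(ii)$
therefore gives $D_k\in\cC_{n_k,p}$ with
$\sigma(p^\frown(D_k))\cap V=\emptyset$. Moreover,
$p^\frown(D_k)\in P_{n_k+1}\subseteq P_{n_{k+1}}$, so the recursion
continues.

If ONE plays $D_0,D_1,\dots$ against $\sigma$, then all of TWO's
answers miss $V$. This is impossible, since $\sigma$ is winning.
\end{proof}

\section{Finite products}

Throughout this section $J$ is a finite nonempty set and, for each
$i\in J$, both $\cU_i$ and $\cV_i$ are systems on a set $S_i$.

\begin{defin}
The \emph{product} and the \emph{sum} of the systems $\cU_i$ are
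\begin{align*}
\bigotimes_{i\in J}\cU_i
&=\Big\{\prod_{i\in J}U_i:U_i\in\cU_i\text{ for all }i\in J\Big\},\\
\bigoplus_{i\in J}\cU_i
&=\Big\{\bigcup_{i\in J}(\{i\}\times U_i):
  U_i\in\cU_i\text{ for all }i\in J\Big\}.
\end{align*}
They are systems on $\prod_{i\in J}S_i$ and on
$\bigcup_{i\in J}(\{i\}\times S_i)$, respectively.
\end{defin}

For two factors, $\bigotimes$ agrees with the product of relations
defined in \cite{ds}. Sums are easier to handle, because each move of
ONE is a legal move in one of the summands.

\begin{lemma}
\label{lem.sum}
If $(\cU_i,\cV_i)$ is favorable for every $i\in J$, then
$(\bigoplus_{i\in J}\cU_i,\bigoplus_{i\in J}\cV_i)$ is favorable.
\end{lemma}

\begin{proof}
For $D\subseteq\bigcup_{i\in J}(\{i\}\times S_i)$, write
$D^i=\{s\in S_i:(i,s)\in D\}$. If $D\in(\bigoplus_{i\in J}\cU_i)^\#$,
then $D^i\in\cU_i^\#$ for some $i\in J$. Indeed, otherwise we could
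choose $U_i\in\cU_i$ disjoint from $D^i$ for every $i$, and then $D$
would miss $\bigcup_{i\in J}(\{i\}\times U_i)$.

TWO keeps an auxiliary play of $\Gfin(\cU_i^\#,\cV_i^\#)$ for each
$i\in J$, and follows a winning strategy in it. When ONE plays $D$,
TWO picks an $i$ with $D^i\in\cU_i^\#$ and enters $D^i$ as ONE's next
move in the $i$-th auxiliary play. If $F$ is the answer there, TWO
plays $\{i\}\times F$.

As $J$ is finite, some $i$ is picked infinitely often. The $i$-th
auxiliary play is then complete, so the union of TWO's moves meets
$\{i\}\times V$ for every $V\in\cV_i$. Hence it meets every element of
$\bigoplus_{i\in J}\cV_i$.
\end{proof}

\begin{thm}
\label{thm.finite}
If $(\cU_i,\cV_i)$ is favorable for every $i\in J$, then
$(\bigotimes_{i\in J}\cU_i,\bigotimes_{i\in J}\cV_i)$ is favorable.
\end{thm}

\begin{proof}
Let $\cU=\bigoplus_{i\in J}\cU_i$ and $\cV=\bigoplus_{i\in J}\cV_i$.
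By Lemma \ref{lem.sum} and Proposition \ref{prop.fin}, TWO has a
winning strategy $\sigma$ in $\Gfin((\cU_\fin)^\#,(\cV_\fin)^\#)$.

Identify each $s\in\prod_{i\in J}S_i$ with its graph, which is a
finite subset of $\bigcup_{i\in J}(\{i\}\times S_i)$. For arbitrary
sets $T_i\subseteq S_i$ we have
\[
s\in\prod_{i\in J}T_i
\quad\Longleftrightarrow\quad
s\subseteq\bigcup_{i\in J}(\{i\}\times T_i).
\]
Consequently, a set $Z\subseteq\prod_{i\in J}S_i$ belongs to
$(\bigotimes_{i\in J}\cU_i)^\#$ if and only if it belongs to
$(\cU_\fin)^\#$, and it belongs to $(\bigotimes_{i\in J}\cV_i)^\#$ if
and only if it belongs to $(\cV_\fin)^\#$. By the first equivalence,
$\sigma$ can be applied to ONE's moves in the product game. By the
second, it wins that game.
\end{proof}

Thus the hypothesis on the partial order can be omitted from part
$(c)$ of \cite[Proposition 5.3]{ds}. We can now answer the question
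stated in the Introduction.

\begin{corol}
\label{cor.two}
If $X$ and $Y$ are $\SSp$ spaces, then $X\times Y$ is $\SSp$.
\end{corol}

\begin{proof}
Use Theorem \ref{thm.finite} with $J=\{0,1\}$, taking for
$\cU_0=\cV_0$ and $\cU_1=\cV_1$ the nonempty open subsets of $X$ and
of $Y$. A subset of $X\times Y$ is dense exactly when it meets all
nonempty open rectangles.
\end{proof}

\section{Infinite products}

Let $I$ be a nonempty set and, for each $i\in I$, let $\cU_i$ and
$\cV_i$ be systems on $S_i$. We extend Theorem \ref{thm.finite} by
keeping track of supports. This is the bookkeeping used for single
selections by Gruenhage \cite{gruen76} and by Daniels, Kunen and Zhou
\cite{dkz}.

\begin{defin}
A set $Z\subseteq\prod_{i\in I}S_i$ is \emph{$\cU$-large} if
$Z\res J\in(\bigotimes_{i\in J}\cU_i)^\#$ for every finite nonempty
$J\subseteq I$. The \emph{$\cV$-large} sets are defined likewise. The
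\emph{support} of a point $s\in\prod_{i\in I}S_i$ is
\[
\supp(s)=\Big\{i\in I:s(i)\notin\bigcap\cV_i\Big\}.
\]
\end{defin}

\begin{prop}
\label{prop.infinite}
Suppose that $(\cU_i,\cV_i)$ is favorable for every $i\in I$. Let
$\mathcal{A}$ be a nonempty family of $\cU$-large sets, all of whose
points have countable support, and let $\mathcal{B}$ be the family of
all $\cV$-large sets. Then TWO has a winning strategy in
$\Gfin(\mathcal{A},\mathcal{B})$.
\end{prop}

\begin{proof}
For each finite nonempty $J\subseteq I$, Theorem \ref{thm.finite}
gives a strategy $\sigma_J$ witnessing that
$(\bigotimes_{i\in J}\cU_i,\bigotimes_{i\in J}\cV_i)$ is favorable.
Fix $i_*\in I$. For each point $s$ with countable support, fix an
enumeration $\supp(s)\cup\{i_*\}=\{i(s,k):k\in\omega\}$, repetitions
being allowed.

Suppose that the play so far is $Z_0,F_0,\dots,Z_{n-1},F_{n-1},Z_n$.
Define the finite set
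\[
J_n=\{i_*\}\cup
\Big\{i(s,k):s\in\bigcup_{l<n}F_l\text{ and }k<n\Big\}.
\]
TWO answers with a finite $F_n\subseteq Z_n$ such that
\begin{equation}
\sigma_{J_m}(Z_m\res J_m,\dots,Z_n\res J_m)\subseteq F_n\res J_m
\qquad\text{for all }m\le n. \tag{$*$}
\end{equation}
Such a set exists, since each of the $n+1$ sets on the left is a
finite subset of the corresponding $Z_n\res J_m$.

Consider a complete play, and let $F=\bigcup_{n\in\omega}F_n$ and
$J=\bigcup_{n\in\omega}J_n$. The sets $J_n$ increase with $n$, and
$\supp(s)\subseteq J$ for all $s\in F$. To see that $F$ is
$\cV$-large, let $K\subseteq I$ be finite and nonempty, and let
$V_i\in\cV_i$ for $i\in K$. Take $m$ with $K\cap J\subseteq J_m$, and
pick $V_i\in\cV_i$ arbitrarily for $i\in J_m\setminus K$. The strategy
$\sigma_{J_m}$ wins against the moves $(Z_n\res J_m)_{n\ge m}$. By
$(*)$, there is therefore $s\in F$ with $s(i)\in V_i$ for all
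$i\in J_m$. If $i\in K\setminus J_m$, then $i\notin J$, so
$i\notin\supp(s)$ and again $s(i)\in V_i$. Hence
$s\res K\in\prod_{i\in K}V_i$.
\end{proof}

\begin{corol}
\label{cor.countable}
The product of countably many $\SSp$ spaces is $\SSp$.
\end{corol}

\begin{proof}
Use Proposition \ref{prop.infinite}, taking for $\cU_i=\cV_i$ the
nonempty open subsets of the $i$-th factor. The large sets are the
dense subsets of the product, and all supports are countable because
$I$ is.
\end{proof}

This result cannot be improved.

\begin{corol}
Let $X_i$, $i\in I$, be $T_1$ spaces with more than one point. Then
$\prod_{i\in I}X_i$ is $\SSp$ if and only if $I$ is countable and
every $X_i$ is $\SSp$.
\end{corol}

\begin{proof}
One direction is Corollary \ref{cor.countable}. Suppose that the
product is $\SSp$. Images and preimages of dense sets under a
projection are dense, so every factor is $\SSp$. Now fix a point $x$
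of the product. The points that differ from $x$ in finitely many
coordinates form a dense set, from which TWO extracts a countable
dense set $D$. If $I$ were uncountable, there would be $i\in I$ with
$y(i)=x(i)$ for all $y\in D$. Then $D$ would miss the nonempty open
set $\{y:y(i)\neq x(i)\}$.
\end{proof}

We turn to the fan tightness game. The next corollary was known for
two factors of the form $C_p(X)$ \cite[Corollary 5.6]{ds}. Its
counterpart for single selections is Gruenhage's theorem that
$\Sigma$-products of $W$-spaces are $W$-spaces \cite{gruen76}.

\begin{corol}
\label{cor.tight}
Let $x\in\prod_{i\in I}X_i$, and suppose that TWO has a winning
strategy in the fan tightness game at $x(i)$ on $X_i$ for every
$i\in I$. Then TWO has a winning strategy in the fan tightness game at
$x$ on the space
\[
\Sigma=\Big\{y\in\prod_{i\in I}X_i:
\{i\in I:y(i)\neq x(i)\}\text{ is countable}\Big\}.
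\]
\end{corol}

\begin{proof}
Use Proposition \ref{prop.infinite}, taking for $\cU_i=\cV_i$ the open
neighborhoods of $x(i)$. A subset of $\Sigma$ is large if and only if
$x$ lies in its closure. Moreover,
$\supp(y)\subseteq\{i\in I:y(i)\neq x(i)\}$ for every $y\in\Sigma$.
\end{proof}

Daniels, Kunen and Zhou \cite{dkz} proved that the existence of a
winning strategy for TWO in the single-selection version of
$\Gfin(\mathcal{D},\mathcal{D})$ is preserved by arbitrary products;
see \cite{asz} for more on such strengthenings of the countable chain
condition. The same holds for finite selections.

\begin{corol}
\label{cor.ccc}
Let $X=\prod_{i\in I}X_i$. If TWO has a winning strategy in
$\Gfin(\mathcal{D}_{X_i},\mathcal{D}_{X_i})$ for every $i\in I$, then
TWO has a winning strategy in $\Gfin(\mathcal{D}_X,\mathcal{D}_X)$. In
particular, $X$ is c.c.c.
\end{corol}

\begin{proof}
Let $S_i$ and $\cU_i=\cV_i$ be given by the third row of Example
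\ref{ex.systems} for the space $X_i$. Note that
$X_i\in\bigcap\cV_i$. Let $B$ be the set of all
$s\in\prod_{i\in I}S_i$ such that $s(i)=X_i$ for all but finitely many
$i$. Each $s\in B$ has finite support and codes the basic open set
$W_s=\prod_{i\in I}s(i)$. Two basic open sets meet if and only if they
meet in every coordinate. Hence a set $Z\subseteq B$ is large if and
only if $\bigcup_{s\in Z}W_s$ is dense in $X$.

When ONE plays $\cW\in\mathcal{D}_X$, TWO passes the large set
\[
\{s\in B:W_s\subseteq W\text{ for some }W\in\cW\}
\]
to the strategy of Proposition \ref{prop.infinite}. For each $s$ that
this strategy selects, TWO keeps one element of $\cW$ that includes
$W_s$. The sets kept in this way have dense union.

Finally, ONE may repeat a maximal family of pairwise disjoint nonempty
open sets in every inning. TWO can win only by keeping all of its
members, so every such family is countable.
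\end{proof}

\section{Subbases and the Menger game}

For open covers, Proposition \ref{prop.fin} takes the form of
Alexander's subbase theorem.

\begin{thm}
\label{thm.subbase}
Let $\mathcal{S}$ be a subbase for a space $X$ with
$\bigcup\mathcal{S}=X$. Suppose that TWO has a winning strategy in the
Menger game on $X$ when ONE may only play covers included in
$\mathcal{S}$. Then TWO has a winning strategy in the Menger game on
$X$.
\end{thm}

\begin{proof}
Let $\cU=\{\mathcal{S}\cap\tau_x:x\in X\}$, a system on $\mathcal{S}$.
The hypothesis says that $(\cU,\cU)$ is favorable, so
$(\cU_\fin,\cU_\fin)$ is favorable by Proposition \ref{prop.fin}.
Given an open cover $\cW$ of $X$, let $\cZ$ consist of the finite
nonempty sets $F\subseteq\mathcal{S}$ such that $\bigcap F$ is
included in an element of $\cW$. Since $\mathcal{S}$ is a subbase,
$\cZ\in(\cU_\fin)^\#$. TWO passes $\cZ$ to a winning strategy and, for
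each $F$ that is selected, keeps an element of $\cW$ that includes
$\bigcap F$. For every $x\in X$, some $F$ selected during the play is
a subset of $\mathcal{S}\cap\tau_x$. Then $x\in\bigcap F$, so $x$ is
covered.
\end{proof}

Conversely, the existence of a winning strategy for TWO in
$\Gfin(\cU^\#,\cU^\#)$ can always be expressed through the Menger game
on a Tychonoff space. For a system $\cU$ on $S$, consider the subspace
\[
\cU^{\uparrow}=\{T\subseteq S:U\subseteq T\text{ for some }U\in\cU\}
\]
of $\mathcal{P}(S)$. The translation of open covers into families of
finite sets in the next proof was used for filters on $\omega$ by
Chodounsk\'y, Repov\v{s} and Zdomskyy \cite{crz}.

\begin{thm}
\label{thm.menger}
The pair $(\cU,\cU)$ is favorable if and only if TWO has a winning
strategy in the Menger game on $\cU^{\uparrow}$.
\end{thm}

\begin{proof}
For $F\subseteq S$, write
$\langle F\rangle=\{T\subseteq S:F\subseteq T\}$. A set $D\subseteq S$
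belongs to $\cU^\#$ if and only if the clopen sets
$\langle\{s\}\rangle$, $s\in D$, cover $\cU^\uparrow$. Hence a winning
strategy in the Menger game on $\cU^\uparrow$ yields one in
$\Gfin(\cU^\#,\cU^\#)$.

Now suppose that $(\cU,\cU)$ is favorable, and hence that
$(\cU_\fin,\cU_\fin)$ is. We may assume that ONE covers $\cU^\uparrow$
by open subsets of $\mathcal{P}(S)$. Given such a cover $\cW$, let
$\cZ$ consist of the finite sets $F\subseteq S$ for which
$\langle F\rangle$ is covered by finitely many elements of $\cW$.

We claim that $\cZ\in(\cU_\fin)^\#$. Let $U\in\cU$. The set
$\langle U\rangle$ is a compact subset of $\cU^\uparrow$, so it is
included in the union $W$ of finitely many elements of $\cW$. It is
also the intersection of the downward directed family of compact sets
$\langle F\rangle$, $F\in[U]^{<\aleph_0}$. One of these sets is
therefore included in $W$, which proves the claim.

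TWO passes $\cZ$ to a winning strategy and, for each $F$ that is
selected, keeps finitely many elements of $\cW$ that cover
$\langle F\rangle$. Every $T\in\cU^\uparrow$ includes some $U\in\cU$,
which in turn includes some $F$ selected during the play. Then
$T\in\langle F\rangle$, so $T$ is covered.
\end{proof}

\begin{corol}
\label{cor.menger}
Let $X$ be a space and $x\in X$.
\begin{itemize}
\item[$(a)$]
$X$ is $\SSp$ if and only if TWO has a winning strategy in the Menger
game on the subspace of $\mathcal{P}(X)$ formed by the sets with
nonempty interior.
\item[$(b)$]
TWO has a winning strategy in the fan tightness game at $x$ if and
only if TWO has a winning strategy in the Menger game on the
neighborhood filter of $x$, viewed as a subspace of $\mathcal{P}(X)$.
\end{itemize}
\end{corol}

\begin{proof}
Use Theorem \ref{thm.menger} with $\cU=\tau^*$ and with $\cU=\tau_x$.
\end{proof}

On a metrizable space, TWO has a winning strategy in the Menger game
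if and only if the space is $\sigma$-compact \cite{topsoe}. For
countable $X$, Corollary \ref{cor.menger}$(a)$ thus reduces to the
known fact that $X$ is $\SSp$ if and only if $\mathfrak{D}_X$ is a
$G_\delta$ subset of $\mathcal{P}(X)$; see Camargo and Uzc\'ategui
\cite{cu}.

\section{Remarks}

\paragraph{A}
Theorem \ref{thm.subbase} has no analogue for the Menger property, in
which ONE's covers are given in advance. Todor\v{c}evi\'c
\cite[Theorem 8]{stevo} constructed Menger spaces $X$ and $Y$ whose
product is not Lindel\"of. The open sets of the forms $U\times Y$ and
$X\times V$ make up a subbase for $X\times Y$, and every cover from
this subbase has a subcover consisting of sets of one form only. In a
sequence of such covers, one of the two forms occurs infinitely often.
So $X\times Y$ has the Menger property with respect to subbasic
covers.

\medskip
\paragraph{B}
In our product theorems TWO wins on every factor. With single
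selections, a winning strategy on one factor is already enough to
preserve countable tightness or the countable chain condition of the
other \cite[Section 4]{ds}. With finite selections this fails for
tightness, as is noted at the end of \cite[Section 5]{ds}. It can also
fail for the countable chain condition, so Corollary \ref{cor.ccc}
cannot be proved by showing that its factors are productively c.c.c.

\begin{example}
If there is a Suslin tree, then there are a space $X$ on which TWO has
a winning strategy in $\Gfin(\mathcal{D}_X,\mathcal{D}_X)$ and a
c.c.c.\ space $Y$ such that $X\times Y$ is not c.c.c.
\end{example}

\begin{proof}
Let $T$ be a Suslin tree and let $X$ be the set of its antichains. For
a finite antichain $a$ and a finite sequence $c=(c_j)_{j<k}$ of chains
disjoint from $a$, put
\[
[a;c]=\{A\in X:a\subseteq A\text{ and }
A\cap c_j=\emptyset\text{ for all }j<k\}.
\]
These nonempty sets form a base for a topology on $X$. Two of them,
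$[a;c]$ and $[a';c']$, meet if and only if $a\cup a'$ is an antichain
disjoint from all the chains in $c$ and $c'$. Let $Y$ be $T$ with the
upward closed sets as open sets, so that $Y$ is c.c.c. The nonempty
open sets
\[
\{A\in X:t\in A\}\times\{u\in T:u\ge t\}\qquad(t\in T)
\]
are pairwise disjoint, so $X\times Y$ is not c.c.c.

To describe TWO's strategy we may assume that ONE plays families of
basic sets, each given in the form $[a';c']$. Let $\cW$ be such a
move, $a$ a finite antichain and $k\in\omega$. The sequences of $k$
chains disjoint from $a$ form a closed subset $K$ of
$\mathcal{P}(T)^k$. For each $[a';c']\in\cW$, the set of $c\in K$ such
that $[a;c]$ meets $[a';c']$ is open in $K$, because $a'$ is finite.
These sets cover $K$. So TWO can \emph{serve} the pair $(a,k)$, that
is, keep finitely many elements of $\cW$ whose union meets $[a;c]$ for
every $c\in K$.

Let $Q$ be the downward closure of the set of nodes that occur in the
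antichains and chains of the basic sets kept by TWO. Each inning adds
only countably many nodes to $Q$. By the usual bookkeeping, TWO can
arrange that every pair $(a,k)$ with $a\subseteq Q$ is served in some
inning.

After the play, let $[a;c]$ be any basic set. Obtain $d$ from $c$ by
appending the chains $\{s\in T:s\le t\}$ for $t\in a\setminus Q$. Some
set $[a';c']$ kept by TWO meets $[a\cap Q;d]$. Let $t\in a\setminus Q$.
By the choice of $d$, no node of $a'$ is $\le t$. Since $t\notin Q$,
no node of $a'$ is above $t$, and $t$ lies on no chain in $c'$. Hence
$[a';c']$ meets $[a;c]$, and TWO has won.
\end{proof}

\paragraph{C}
The finiteness of TWO's moves is used in Lemma \ref{lem.compact},
where it makes the set
$\{T\subseteq S:\varphi(D)\cap T=\emptyset\}$ open. Bella, Matveev and
Spadaro \cite{bms} call a space \emph{$D^+$-separable} if TWO has a
winning strategy in the variant of $\Gfin(\mathfrak{D},\mathfrak{D})$
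in which TWO keeps discrete sets instead of finite ones. Our argument
does not apply to that game, and we do not know the answer to the
following.

\begin{prob}
Is the product of an $\SSp$ space and a $D^+$-separable space
$D^+$-separable?
\end{prob}

\end{document}
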